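\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}

\def\t{\otimes}
\def\DD{\Delta}
\def\oo{\omega}
\def\cc{\gamma}
\def\HH{{\mathcal{H}}}
\def\KK{{\mathcal{K}}}
\def\GG{{\mathcal{G}}}
\def\BB{{\mathcal{B}}}
\def\gg{\mathfrak{g}}
\def\Bi{B_{\infty}}
\def\Pf{\noindent \emph{Proof.} }
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Cotor}{Cotor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{On the cobar cohomology of connected Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16T05, 16E40, 18M60, 55S12.}
\keywords{Connected Hopf algebra, cofree Hopf algebra, $\Bi$-algebra, cobar construction, transgression, finite generation}

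\begin{abstract}
We prove that, in characteristic $p$, finite generation of the cobar cohomology passes to a finite dimensional connected Hopf algebra from any Hopf subalgebra of index $p$. No normality, commutativity or cocommutativity is assumed. The finite generation conjecture of Etingof and Ostrik follows for the duals of the connected Hopf algebras which have a tower of Hopf subalgebras of prime index, and of those which are spanned by such towers. The Steenrod operations of the classical proofs are replaced by computations in the cofree Hopf algebra attached to the $\Bi$-algebra of cochains.
\end{abstract}

\maketitle

\section*{Introduction}
The mod $p$ cohomology of a finite $p$-group is a finitely generated algebra, by the theorem of Golod, Venkov and Evens, cf.~\cite{Go}, \cite{Ve}, \cite{Ev}. Wilkerson \cite{Wi} obtained the same conclusion for finite dimensional connected graded cocommutative Hopf algebras, and Friedlander and Suslin \cite{FS} for all finite group schemes. According to a conjecture of Etingof and Ostrik \cite[Conjecture 2.18]{EO} it should hold for any finite dimensional Hopf algebra. We refer to \cite{Be} for a recent discussion.

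The non-cocommutative counterparts of $p$-groups are the local Hopf algebras, that is the duals $A=\HH^*$ of the finite dimensional connected Hopf algebras $\HH$. The cohomology $\Ext_A^*(k,k)$ is the cohomology $\Cotor(\HH)$ of the cobar construction of $\HH$. Its part of degree one is $\Prim\HH$, and its higher part measures how far $\HH$ is from being cofree.

Wilkerson's method is an induction along central extensions of degree $p$. Each step uses Steenrod operations, Kudo's transgression theorem \cite{Ku} and the ascending chain condition. Our purpose is to carry out this step when there are no Steenrod operations and when the extension is not even normal. We prove the following
\\

\noindent {\bf Theorem.} {\it Let $\HH$ be a finite dimensional connected Hopf algebra over a field of characteristic $p>0$, and let $\KK$ be any Hopf subalgebra such that $\dim\HH=p\dim\KK$. If the algebra $\Cotor(\KK)$ is finitely generated, then so is $\Cotor(\HH)$.}
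\\

The statement actually proved (Theorem \ref{thm:main}) is more general: $\KK$ may be any bialgebra, and coefficients are allowed.

What remains of the Steenrod operations is a structure of differential $\Bi$-algebra on the cobar construction. In other words the cochains are the primitive elements of a cofree Hopf algebra $\BB$, cf.~\cite{GJ}, \cite{GV}, \cite{LR}. The $p$th power in $\BB$ is an operation $\xi$ on cochains. It is Cohen's top operation \cite{Co}, in the form given by Tourtchine \cite{To}.

The obstructions that we meet are obtained by iterating $\xi$. In the classical case they lie in the cohomology of $\KK$. Here, for odd $p$, they may involve the new generator $z$ of $\HH$, and each application of $\xi$ could multiply their degree in $z$ by $p$. The key point is that this degree never exceeds $1$. It comes from the following vanishing result.
\\

\noindent {\bf Theorem.} {\it Let $p$ be odd and let $\GG$ be a bialgebra graded by weight, such that $\Cotor(\GG)$ is zero in weight $2$. Let $z$ be a primitive element of weight $1$ with $z^p=0$, and let $\oo$ be a cocycle of weight $0$ and of positive even degree. Then $\xi(\oo\cup z)$ is a coboundary.}
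\\

By a \emph{tower} we mean a chain $\KK_0\subset\cdots\subset\KK_n$ of Hopf subalgebras, each of index $p$ in the next one, such that $\KK_0$ is commutative or cocommutative. Towers of prime index occur in the study of iterated Hopf Ore extensions, cf.~\cite{PIT}. We also show that finite generation passes from a family of Hopf subalgebras to a Hopf algebra which they span, and we get the following
\\

\noindent {\bf Corollary.} {\it Let $\HH$ be a finite dimensional connected Hopf algebra in characteristic $p$. Suppose that $\HH$ is the last term of a tower or, more generally, that the graded algebra of its coradical filtration is generated by those of the last terms of some towers in $\HH$. Then the Etingof--Ostrik conjecture holds for $\HH^*$.}
\\

This falls short of the conjecture for all local Hopf algebras, and it says nothing about $\Ext^*_{\HH}(k,k)$. Earlier results on non-cocommutative Hopf algebras in characteristic $p$ concern small dimensions \cite{ESW}, Drinfeld doubles of finite group schemes \cite{Ne}, and filtered algebras or crossed products whose spectral sequence is assumed to stop at a finite page \cite{NWW}. We make no assumption on a spectral sequence.

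The paper is organized as follows. Section 1 collects what we need about the cobar construction and the cofree Hopf algebra $\BB$. In section 2 we prove a transgression lemma at the level of cochains. Section 3, which does not depend on section 2, contains the vanishing result. The main theorem is proved in section 4 and is applied to connected Hopf algebras in section 5. In section 6 we compare it with the classical case and indicate where the method stops.
\\

\noindent {\bf Notation.} The ground field $k$ has characteristic $p>0$, and $\t$ stands for $\t_k$. A Hopf algebra is \emph{connected} if its coradical is $k1$. Comodules are left comodules. The word \emph{degree} refers to a cohomological grading, which obeys the Koszul sign rule. The word \emph{weight} refers to an auxiliary non-negative grading, which produces no signs. The symbol $\pm$ denotes a sign which depends only on the degrees involved.

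\section{Cobar construction and $\Bi$-algebra}\label{S:cobar}
We recall the cobar construction, the cofree Hopf algebra built on it, and their behaviour with respect to filtrations.

\subsection{The cobar complex}\label{cobar}
Let $\HH$ be a bialgebra and let $M$ be a comodule. Put $C^n(\HH,M):=\HH^{\t n}\t M$ and $d:=\sum_{i=0}^{n+1}(-1)^id_i$. Here $d_0$ inserts $1$ on the left, $d_i$ applies $\DD$ to the $i$th factor for $1\le i\le n$, and $d_{n+1}$ applies the coaction. The concatenation, denoted $\cup$, makes $C(\HH):=C(\HH,k)$ into a differential graded algebra and $C(\HH,M)$ into a left differential graded module over it. Their cohomologies are denoted $\Cotor(\HH)$ and $\Cotor(\HH,M)$. The latter is $\Ext^*(k,M)$ in the category of comodules.

We say that $\HH$ \emph{satisfies} (FG) if $\Cotor(\HH)$ is a finitely generated algebra and if $\Cotor(\HH,M)$ is a finitely generated module over it for any finite dimensional $M$. For a finite dimensional Hopf algebra this is the Etingof--Ostrik conjecture for $\HH^*$. When $\HH$ is connected, the second condition follows from the first, since $k$ is the only simple comodule.

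\subsection{The reduced cobar construction}\label{reduced}
Let $T=k\oplus\overline T$ be a differential graded coalgebra, graded by weight, with $\overline T$ of positive weight. Its reduced cobar construction $\Omega T$ is spanned by the words $\langle t_1|\cdots|t_n\rangle$, $t_i\in\overline T$, and $n$ is called the \emph{length} of the word. The differential $\partial$ either applies the differential of $T$ to one letter, or splits one letter into two by the reduced coproduct. We use three standard facts.

\noindent (a) A weight preserving quasi-isomorphism of such coalgebras induces a quasi-isomorphism on $\Omega$. Indeed the filtration by length is finite in each weight.

\noindent (b) The K\"unneth formula holds. The cohomology of a tensor product of coaugmented coalgebras is the tensor product of their cohomologies, and the isomorphism is given by the cup product. One of the factors may carry coefficients.

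\noindent (c) Let $y$ be primitive. If $y$ has odd degree, or if $p=2$, the coalgebra with basis $1,y$ has cohomology $k[\langle y\rangle]$. If $y$ has even degree and $p$ is odd, the coalgebra $k[y]/(y^p)$ has cohomology $\Lambda(\langle y\rangle)\t k[\beta(y)]$, where
\[\beta(y):=\sum_{i=1}^{p-1}\frac1p\binom pi\,\langle y^i|y^{p-i}\rangle\ .\]
For an element $z$ of a bialgebra we also write $\beta(z)$ for the $2$-cochain $\sum\frac1p\binom pi z^i\t z^{p-i}$.

\subsection{The cofree Hopf algebra of cochains}\label{cofree}
For $f=f_1\t\cdots\t f_n\in C^n(\HH)$ and $g\in C^m(\HH)$, with $n,m\ge1$, put
\[f\circ_i g:=f_1\t\cdots\t\big(\DD^{m-1}(f_i)\,g\big)\t\cdots\t f_n\ ,\qquad f\circ g:=\sum_{i=1}^n(-1)^{(i-1)(m-1)}f\circ_i g\ .\]
The operations $\circ_i$ define an operad with multiplication $1\t1$, cf.~\cite{GS}. Let $\BB$ be the tensor coalgebra on $C^{\ge1}(\HH)[1]$. It is spanned by the words $[f_1|\cdots|f_n]$, the degree of $[f]$ is $\deg f-1$, and the coproduct is the deconcatenation. Its primitive elements are the words $[f]$ of length one. Let $\tau:\BB\to C(\HH)$ send $[f]$ to $f$ and the words of any other length to $0$.

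By the theorem of Gerstenhaber and Voronov \cite{GV} (see also \cite{GJ}, \cite{Ka}) the cochains form a differential $\Bi$-algebra, whose operations are the braces. We use it in the following form.

\noindent (B1) $\BB$ is a differential graded bialgebra. Its differential $D$ is the bar differential of $(C^{\ge1}(\HH),d,\cup)$. So $D[f]=\pm[df]$, and $D[f|g]=\pm[f\cup g]$ when $f$ and $g$ are cocycles.

\noindent (B2) The components of the product of $\BB$ are signed sums of iterated operations $\circ_i$. For $u$ in the augmentation ideal one has $\tau(u\,[g])=\pm\,\tau(u)\circ g$.

\noindent (B3) $\Cotor(\HH)$ is a Gerstenhaber algebra. The cup product is graded commutative, and the bracket induced by the graded commutator of $\circ$ is a graded derivation in each variable.

By the adjunction between the bar and cobar constructions, a morphism of differential graded coalgebras $\phi:T\to\BB$ gives a morphism of differential graded algebras
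\begin{equation}\label{evaluation}
\widehat\phi:\Omega T\longrightarrow C(\HH)\ ,\qquad \langle t\rangle\mapsto\pm\,\tau\phi(t)\ .
\end{equation}

\subsection{The operation $\xi$}\label{xi}
Let $c$ be a cochain of odd degree, or of any positive degree if $p=2$. Then $[c]^p$ is primitive. Since $\BB$ is cofree, there is a unique cochain $\xi(c)$ such that
\[[c]^p=[\xi(c)]\ .\]
By (B2) it is $\pm(\cdots(c\circ c)\circ\cdots)\circ c$ with $p$ factors. If $c$ is a cocycle, then so is $\xi(c)$. For $z\in\HH=C^1(\HH)$ we get $\xi(z)=\pm z^p$.

The \emph{class} of a primitive cycle $[f]\in\BB$ is the cohomology class of $f$. If $u$ and $v$ are primitive cycles and the class of $u$ is zero, then the class of the graded commutator $[u,v]$ is zero. Indeed $u=Dw$ with $w$ primitive, so $[u,v]=D[w,v]$, and $[w,v]$ is primitive.

\subsection{Filtrations}\label{filtrations}
Let $F_0\HH\subset F_1\HH\subset\cdots$ be a finite exhaustive filtration which is compatible with the product and the coproduct. The associated graded space $\GG$ is a bialgebra graded by weight. The tensor product filtration $F_aC$ of $C=C(\HH)$ has associated graded complex $C(\GG)$. The image of $f\in F_aC$ in the part of weight $a$ of $C(\GG)$ is called the \emph{symbol} of $f$.

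The operations $\cup$ and $\circ_i$ send $F_aC\t F_bC$ to $F_{a+b}C$, and they induce on the symbols the corresponding operations of $C(\GG)$. In particular $\xi(F_aC)\subset F_{pa}C$, and the symbol of $\xi(c)$ is obtained by applying $\xi$ to the symbol of $c$.

\section{A transgression lemma}\label{S:Kudo}
We prove a form of Kudo's transgression theorem which uses only the Hopf algebra $\BB$. The bialgebra $\HH$ is filtered as in \ref{filtrations}.

\begin{lemma}\label{lemma:Kudo}
Let $X\in F_aC$ be a cochain of positive degree, this degree being even if $p$ is odd. Suppose that $c:=dX$ lies in $F_{a-1}C$. Then there is a cochain $Y\in F_{pa}C$ such that
\[Y-X^{\cup p}\in F_{pa-1}C\qquad\text{and}\qquad dY=\pm\,\xi(c)\ .\]
\end{lemma}

\Pf Let $E$ be the coalgebra $k[x]/(x^2)\t k[\cc]$, where $x$ and $\cc$ are primitive of weight $1$ and of degrees $\deg X-1$ and $\deg X$. Give it the differential $D(x\cc^j)=\cc^{j+1}$, $D(\cc^j)=0$. The product of $\BB$ is a morphism of differential graded coalgebras. Hence so is the map
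\[\phi:E\to\BB\ ,\qquad x^i\cc^j\mapsto[X]^i\,(D[X])^j\qquad(i=0,1)\ .\]
The complex $\overline E$ is acyclic, so $\Omega E$ is acyclic in positive weight by \ref{reduced}(a). Since $\cc^p$ is a primitive cycle, there is a homogeneous element $Z$ of weight $p$ such that
\[\partial Z=\langle\cc^p\rangle\ .\]

For $0\le j\le p-1$ let $Z_j$ be the coefficient in $Z$ of the word $\langle x\cc^j|x|\cdots|x\rangle$ of weight $p$. For $1\le j\le p$ let us compute the coefficient in $\partial Z$ of the word $\langle\cc^j|x|\cdots|x\rangle$ of weight $p$. The differential of $E$ never produces the letter $x$, and no reduced coproduct in $E$ contains $x\t x$. So this word arises in at most two ways: by applying $D$ to a first letter $x\cc^{j-1}$, or, when $j<p$, by splitting a first letter $x\cc^j$ into $\cc^j\t x$. Both come with coefficient $\pm1$. Therefore
\[\pm Z_{j-1}\pm Z_j=0\quad(1\le j\le p-1)\ ,\qquad \pm Z_{p-1}=1\ .\]
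Hence the coefficient $Z_0$ of $\langle x|\cdots|x\rangle$ in $Z$ is $\pm1$.

The map $\widehat\phi$ of (\ref{evaluation}) sends $\langle x|\cdots|x\rangle$ to $\pm X^{\cup p}$ and $\langle\cc^p\rangle$ to $\pm\xi(c)$. Any word of weight $p$ other than $\langle x|\cdots|x\rangle$ involves $\cc$. By (B2) and \ref{filtrations} its image lies in $F_{pa-1}C$. So $Y:=\pm\widehat\phi(Z)$ has the required properties. \hfill$\square$

\section{The $p$th power of a cup product}\label{S:Cartan}
In this section $p$ is odd. The following statement is in the spirit of Cohen's Cartan formula for the top operation \cite{Co}. Its point is that the class $\beta(z)$ does not occur. We give a direct proof.

\begin{thm}\label{thm:vanishing}
Let $\GG$ be a bialgebra graded by weight such that $\Cotor(\GG)$ is zero in weight $2$. Let $z\in\GG$ be primitive of weight $1$, with $z^p=0$. Let $\oo\in C(\GG)$ be a cocycle of weight $0$ and of positive even degree. Then $\xi(\oo\cup z)$ is a coboundary.
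\end{thm}

We first determine this class up to a universal scalar.

\begin{lemma}\label{lemma:universal}
There is a scalar $\lambda\in k$, independent of $(\GG,z,\oo)$, such that, under the hypotheses of Theorem \ref{thm:vanishing},
\begin{equation}\label{universal}
\xi(\oo\cup z)=\pm\,\lambda\ \oo^{p-2}\,[\oo,\oo]\,\beta(z)\qquad\text{in }\Cotor(\GG)\ .
\end{equation}
\end{lemma}

\Pf \emph{The universal example.} Let $T$ be the free graded algebra on four generators $a,e,u,\cc$. The degrees of $a$ and $u$ are $\deg\oo-1$, that of $e$ is $0$, and that of $\cc$ is $\deg\oo$. It is a differential graded bialgebra if we declare $a,e,\cc$ to be primitive cycles and put
\[\DD(u)=u\t1+a\t e+1\t u\ ,\qquad Du=\cc\ .\]
We give $a$ the biweight $(1,0)$, $e$ the biweight $(0,1)$, and $u,\cc$ the biweight $(1,1)$. The second entry of the biweight is called the \emph{$e$-weight}. Let $\BB$ be the cofree Hopf algebra attached to $\GG$. By (B1) there is a morphism of differential graded bialgebras $\phi:T\to\BB$ given by
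\[a\mapsto[\oo]\ ,\qquad e\mapsto[z]\ ,\qquad u\mapsto[\oo|z]\ ,\qquad\cc\mapsto D[\oo|z]=\pm[\oo\cup z]\ .\]
It turns the $e$-weight into the weight, and $\widehat\phi\langle\cc^p\rangle=\pm\,\xi(\oo\cup z)$.

Let $T_0\subset T$ be the sub-bialgebra generated by $a$ and $e$. The complex spanned by $u$ and $\cc$ is acyclic, so the inclusion is a quasi-isomorphism. By \ref{reduced}(a) the cocycle $\langle\cc^p\rangle$ is cohomologous to a cocycle $\theta\in\Omega T_0$ of biweight $(p,p)$. The differential of $\Omega T$ raises by one the sum of the length and of the number of occurrences of $\cc$. So we can take $\theta$ of length $p+1$. The differential of $\Omega T$ depends only on the parity of $\deg\oo$, hence one choice of $\theta$ serves for all $(\GG,z,\oo)$.

\emph{The cohomology of $\Omega T_0$.} The Hopf algebra $T_0$ is primitively generated. By \cite[\S6]{MM} its primitive part is the free restricted graded Lie algebra on $a$ and $e$. Moreover, given an ordered homogeneous basis $(y_i)$ of $\Prim T_0$, the ordered monomials with exponents $<p$ for even $y_i$ and $<2$ for odd $y_i$ form a basis of $T_0$. So, as a coalgebra, $T_0$ is a tensor product of coalgebras of the kind described in \ref{reduced}(c). By the K\"unneth formula the class of $\theta$ is a linear combination of monomials in the classes $\langle y_i\rangle$ and, for even $y_i$, $\beta(y_i)$.

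Only biweights which are at most $(p,p)$ in each entry matter. An even element contains $a$ an even number of times. So, if $y$ is an even Lie word and $y^p$ lies in this range, then $y$ is a multiple of $e$. Hence in this range we can choose the $y_i$'s among $e^p$ and the left-normed brackets of the generators. For the same reason the only class $\beta(y_i)$ in this range is $\beta(e)$.

\emph{The images of the monomials.} A left-normed bracket $y$ of $e$-weight at least $2$ has an initial segment of $e$-weight exactly $2$. The image of this segment has class zero by hypothesis. By \ref{xi} the class of $\widehat\phi\langle y\rangle$ is zero too. We also have $\widehat\phi\langle e^p\rangle=\pm z^p=0$.

Consider a monomial of biweight $(p,p)$ which does not contain $\beta(e)$. Either one of its factors has $e$-weight at least $2$, or two of its factors have $e$-weight $1$. In the second case the product of the images of these two factors has weight $2$, so it vanishes. Since $\Cotor(\GG)$ is graded commutative, the image of the monomial is zero in both cases.

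Consider now a monomial of biweight $(p,p)$ and length $p+1$ which contains $\beta(e)$. Its other factors have $e$-weight $0$. The only Lie words of $e$-weight $0$ are, up to scalars, $a$ and $[a,a]$. So these factors make up $\langle a\rangle^i\langle[a,a]\rangle^j$ with $i+2j=p$ and $i+j=p-1$. This forces $i=p-2$ and $j=1$. By (B2) the image of this monomial is $\pm\,\oo^{p-2}[\oo,\oo]\beta(z)$. We take for $\lambda$ its coefficient in the class of $\theta$. \hfill$\square$
\\

\noindent\emph{Proof of Theorem \ref{thm:vanishing}.} It remains to show that $\lambda=0$. The left side of (\ref{universal}) is additive in $\oo$. Indeed, let $\oo=\sum_i\oo_i$ and put $v_i:=[\oo_i\cup z]$. By Jacobson's formula $(\sum_iv_i)^p-\sum_iv_i^p$ is a linear combination of left-normed commutators of length $p$ in the $v_i$'s. Their initial segments $[v_i,v_j]$ have weight $2$. So all these commutators have class zero by \ref{xi}.

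We exhibit a case where the right side is additive only if $\lambda=0$. Let $\gg$ be the Lie algebra with basis $c$ and $a_i,b_i$ for $0\le i\le p-2$, in which the only non-zero brackets of basis elements are $[a_0,b_0]=-[b_0,a_0]=c$. Put
\[\GG:=U(\gg)\t k[z]/(z^p)\ ,\]
with $U(\gg)$ in weight $0$. By the Poincar\'e--Birkhoff--Witt theorem the coalgebra $U(\gg)$ is the tensor product of the coalgebras $k[y]$, where $y$ runs over the basis. By \ref{reduced}(b) and (c) the algebra $\Cotor(\GG)$ is zero in weight $2$, and the class
\[\pi:=c\ a_0b_0\ a_1b_1\cdots a_{p-2}b_{p-2}\ \beta(z)\]
is not zero. Here the elements of $\gg$ are viewed as classes of degree $1$.

Put $\oo_i:=a_i\cup b_i$ and $\oo:=\sum_i\oo_i$. In degree $1$ the Gerstenhaber bracket is the commutator, up to sign. So (B3) gives $[\oo_0,\oo_0]=\pm2\,c\,a_0b_0$, and $[\oo_i,\oo_j]=0$ for $(i,j)\ne(0,0)$. Since classes of degree $1$ have square zero, we get
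\[\oo_i^{p-2}[\oo_i,\oo_i]=0\ \text{ for all }i\ ,\qquad \oo^{p-2}[\oo,\oo]\,\beta(z)=\pm\,2\,(p-2)!\ \pi\ne0\ .\]
Additivity now forces $\lambda=0$. \hfill$\square$

\section{The main theorem}\label{S:main}
In this section we prove that (FG) goes up along an extension of degree $p$. The bialgebras are not assumed to be connected or finite dimensional.

\subsection{Definition}\label{def:extension}
Let $\KK$ be a sub-bialgebra of a bialgebra $\HH$. We say that $\HH$ is a \emph{$p$-extension} of $\KK$ if there is an element $z\in\HH$ such that

\noindent (i) $\DD(z)-z\t1-1\t z\in\KK\t\KK$,

\noindent (ii) $1,z,\ldots,z^{p-1}$ is a basis of the left $\KK$-module $\HH$,

\noindent (iii) $z\KK\subset\KK+\KK z$.

There is no condition on $z^p$, and $\KK$ need not be normal. For instance the restricted enveloping algebra of $\mathfrak{sl}_2$ is a $p$-extension of that of a Borel subalgebra.

\begin{thm}\label{thm:main}
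Let $\HH$ be a $p$-extension of $\KK$. If $\KK$ satisfies {\rm(FG)}, then so does $\HH$. More precisely, there is a homogeneous class $\Xi\in\Cotor(\HH)$ such that $\Cotor(\HH,M)$ is a finitely generated module over $\Cotor(\KK)[\Xi]$ for any finite dimensional comodule $M$.
\end{thm}

The proof occupies the rest of this section. We put $R:=\Cotor(\KK)$. It is finitely generated and graded commutative, hence noetherian.

\subsection{The filtration by the degree in $z$}\label{zdegree}
Put $F_i\HH:=\sum_{j\le i}\KK z^j$. This filtration is compatible with the product by (iii), and then with the coproduct by (i). Let $\GG$ be the associated graded bialgebra. Its part of weight $0$ is $\KK$. The symbol of $z$, still denoted $z$, is primitive of weight $1$. It satisfies $z^p=0$, because $\GG$ is zero in weight $p$.

Put $P:=k[z]/(z^p)$. By (ii) the product $\KK\t P\to\GG$ is an isomorphism of coalgebras. So, for any $\KK$-comodule $M$, the cup product gives an isomorphism
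\begin{equation}\label{Kunneth}
\Cotor(P)\t\Cotor(\KK,M)\cong\Cotor(\GG,M)\ .
\end{equation}
For odd $p$ we have $\Cotor(P)=\Lambda(z)\t k[\beta(z)]$, where $z$ has weight $1$ and $\beta(z)$ has weight $p$. For $p=2$ we have $\Cotor(P)=k[z]$. In order to treat both cases together we put
\[(\sigma,w,s):=\begin{cases}(\beta(z),\,p,\,1)&\text{if $p$ is odd,}\\ (z,\,1,\,0)&\text{if $p=2$.}\end{cases}\]
So $\sigma$ is a cocycle of $C(\GG)$ of weight $w$, and $s<w$. We write $C$ for $C(\HH)$, so that $F_0C=C(\KK)$.

\begin{prop}\label{prop:bounded}
For any $n\ge0$ there is a cochain $X_n\in F_{wp^n}C$ whose symbol is $\sigma^{\cup p^n}$ and whose coboundary lies in $F_sC$.
\end{prop}

\Pf Suppose that $p=2$. We take $X_0=z$, which is possible by (i). If $dX_n\in F_0C$, then $\xi(dX_n)\in F_0C$, and Lemma \ref{lemma:Kudo} provides $X_{n+1}$.

Suppose that $p$ is odd. By (\ref{Kunneth}) the algebra $\Cotor(\GG)$ is zero in the weights $2,\ldots,p-1$. Any class of weight $1$ is represented by $\oo\cup z$ for some cocycle $\oo$ of $C(\KK)$. Subtracting coboundaries, one weight at a time, we obtain the following property.

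\smallskip
\noindent $(*)$ For any cocycle $c\in F_{p-1}C$ there are a cochain $b\in F_{p-1}C$ and a cocycle $\oo\in C(\KK)$ such that $c-db\in\oo\cup z+F_0C$.
\smallskip

We construct by induction cochains $X_n$ of degree $2p^n$, with the required symbol, such that
\[c_n:=dX_n\in\oo_n\cup z+F_0C\]
for some cocycle $\oo_n\in C^{2p^n}(\KK)$.

The symbol of the cochain $\beta(z)\in F_pC$ is a cocycle, so $d\beta(z)\in F_{p-1}C$. We apply $(*)$ to $d\beta(z)$ and we put $X_0:=\beta(z)-b$.

Suppose that $X_n$ is constructed. Lemma \ref{lemma:Kudo} gives $Y\in F_{p^{n+2}}C$, with symbol $\sigma^{\cup p^{n+1}}$, such that $dY=\pm\xi(c_n)$. By \ref{filtrations} the cocycle $\xi(c_n)$ lies in $F_pC$, and its symbol is $\xi(\oo_n\cup z)\in C(\GG)$. Since $2\le p-1$, Theorem \ref{thm:vanishing} applies to $\GG$ and shows that this symbol is a coboundary. So there is $b'\in F_pC$ such that $d(Y-b')\in F_{p-1}C$. We apply $(*)$ to this cocycle and we put $X_{n+1}:=Y-b'-b$. Since $p<p^{n+2}$, the cochains $X_{n+1}$ and $Y$ have the same symbol. \hfill$\square$

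\begin{cor}\label{cor:lift}
For some $n\ge0$ there is a cocycle $\Xi\in F_{wp^n}C$ whose symbol is $\sigma^{\cup p^n}$.
\end{cor}

\Pf The complex $F_sC$ is a left differential graded module over $C(\KK)$. The cohomology of $F_0C$ is $R$, and that of $F_1C/F_0C$ is $Rz$ by (\ref{Kunneth}). Hence $H^*(F_sC)$ is a noetherian $R$-module. The cocycles $c_n=dX_n$ define classes in this module. By the ascending chain condition one of these classes lies in the submodule generated by the preceding ones. So we can write
\[c_n=\sum_{i<n}f_i\cup c_i+db\ ,\]
where the $f_i$'s are homogeneous cocycles of $C(\KK)$ and $b\in F_sC$. Then
\[\Xi:=X_n-\sum_{i<n}(-1)^{\deg f_i}f_i\cup X_i-b\]
is a cocycle. We have $f_i\cup X_i\in F_{wp^i}C$ and $s<w$. So $\Xi$ has the same symbol as $X_n$. \hfill$\square$
\\

\noindent\emph{Proof of Theorem \ref{thm:main}.} We conclude by the usual argument on filtered complexes, cf.~\cite{Ev}, \cite{FS}. The polynomial ring $S:=R[\Xi]$ is noetherian. It acts on $\Cotor(\HH,M)$ for any comodule $M$.

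Suppose first that $M$ is a finite dimensional $\KK$-comodule, placed in filtration $0$. The graded complex associated with $C(\HH,M)$ is $C(\GG,M)$. Let $\Xi$ act on $\Cotor(\GG,M)$ through its symbol. Since $\Cotor(P)$ is a finitely generated module over $k[\sigma^{p^n}]$, formula (\ref{Kunneth}) shows that $\Cotor(\GG,M)$ is a finitely generated $S$-module.

The classes of the symbols of the cocycles of $C(\HH,M)$ span a submodule of it. Choose homogeneous cocycles $m_1,\ldots,m_r$ whose symbols generate this submodule. Any cocycle of $F_aC(\HH,M)$ is then the sum of a coboundary, of a cocycle representing an $S$-linear combination of the $m_j$'s, and of a cocycle of $F_{a-1}C(\HH,M)$. By induction on $a$, the classes of the $m_j$'s generate $\Cotor(\HH,M)$ over $S$.

Since $F$ is a coalgebra filtration, its first term $\KK$ contains the coradical of $\HH$, cf.~\cite[\S11.1]{Sw}. So any simple $\HH$-comodule is a $\KK$-comodule. The case of an arbitrary finite dimensional $M$ follows from the long exact sequences. Finally, the case $M=k$ shows that $\Cotor(\HH)$ is a finitely generated algebra. \hfill$\square$

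\section{Connected Hopf algebras}\label{S:connected}
We show that, in the connected case, every inclusion of index $p$ is a $p$-extension. Then we combine several Hopf subalgebras.

\begin{prop}\label{prop:index}
Let $\KK\subset\HH$ be finite dimensional Hopf algebras with $\dim\HH=p\dim\KK$. If some element $z\in\HH\setminus\KK$ satisfies condition {\rm(i)} of \ref{def:extension}, then $\HH$ is a $p$-extension of $\KK$. Such an element exists whenever $\HH$ is connected.
\end{prop}

\Pf Put $W_0:=\KK$ and $W_i:=(\KK+\KK z\KK)^i$. By (i) we have $\DD(W_1)\subset W_1\t W_0+W_0\t W_1$. So the $W_i$'s form a bialgebra filtration of their union. In the associated graded bialgebra the symbol $\bar z$ of $z$ is a non-zero primitive element of weight $1$. The component of $\DD(\bar z^i)$ of biweight $(i-1,1)$ is $i\,\bar z^{i-1}\t\bar z$. By induction $\bar z^i\ne0$ for $i<p$.

We claim that the map $\KK\to W_i/W_{i-1}$, $h\mapsto h\bar z^i$, is injective for $i<p$. The component of $\DD(h\bar z^i)$ of biweight $(0,i)$ is $h_{(1)}\t h_{(2)}\bar z^i$. Apply to it the map $x\t y\mapsto x_{(1)}\t S(x_{(2)})y$, where $S$ is the antipode of $\KK$. The result is $h\t\bar z^i$, which proves the claim.

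Since $\dim\HH=p\dim\KK$, these $p$ maps are bijective and $W_{p-1}=\HH$. This gives (ii). It also gives $z\KK\subset W_1=\KK+\KK z$, which is (iii).

Suppose that $\HH$ is connected. Let $\HH_n$ be the first term of its coradical filtration which is not contained in $\KK$. Choose $z\in\HH_n\setminus\KK$ in the kernel of the counit. Its reduced coproduct lies in $\HH_{n-1}\t\HH_{n-1}$, which is contained in $\KK\t\KK$. \hfill$\square$
\\

Together with Theorem \ref{thm:main} this proves the first theorem of the introduction.

\subsection{Spanning families}\label{spanning}
Let $\HH$ be a finite dimensional connected Hopf algebra. The graded Hopf algebra $\gr\HH$ of its coradical filtration is commutative, cf.~\cite[\S11.2]{Sw}. For any Hopf subalgebra $\KK$ it contains $\gr\KK$. We say that the Hopf subalgebras $\KK_1,\ldots,\KK_r$ \emph{span} $\HH$ if $\gr\KK_1,\ldots,\gr\KK_r$ generate the algebra $\gr\HH$. This is stronger than asking that they generate $\HH$. For restricted enveloping algebras it means that the corresponding Lie subalgebras span the Lie algebra as a vector space.

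\begin{prop}\label{prop:span}
If a finite dimensional connected Hopf algebra $\HH$ is spanned by Hopf subalgebras $\KK_1,\ldots,\KK_r$ which satisfy {\rm(FG)}, then $\HH$ satisfies {\rm(FG)}.
\end{prop}

\Pf Consider the $\HH$-comodule $N:=\KK_1\t\cdots\t\KK_r$, with the tensor product of the coradical filtrations. The coaction of $\gr\HH$ on $\gr N$ is induced by the product map $\gr\KK_1\t\cdots\t\gr\KK_r\to\gr\HH$. This is a surjective morphism of Hopf algebras, because $\gr\HH$ is commutative and is generated by the $\gr\KK_i$'s. A finite dimensional Hopf algebra is free over any Hopf subalgebra \cite{NZ}. Dually, $\gr N$ is an injective $\gr\HH$-comodule. So the graded complex associated with $C(\HH,N)$ is acyclic in positive degrees. Therefore $\Cotor(\HH,N)$ is concentrated in degree $0$.

We now use Koszul objects, as in the theory of support varieties. We work in the bounded derived category of finite dimensional comodules. For a class $\zeta$ of degree $n>0$ let $k/\zeta$ be the cone of $\zeta:k\to k[n]$. For any object $L$ there is a long exact sequence of modules over the cohomology ring
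\begin{equation}\label{Koszul}
\cdots\to\Ext^*(k,L)\xrightarrow{\ \pm\zeta\ }\Ext^{*+n}(k,L)\to\Ext^*(k,(k/\zeta)\t L)\to\cdots\ .
\end{equation}

For each $i$ choose finitely many homogeneous generators of positive degree of $\Cotor(\KK_i)$, and let $L_i$ be the tensor product of their cones. By (\ref{Koszul}) the module $\Ext^*(k,L_i)$, computed over $\KK_i$, is finitely generated and is killed by a power of each generator. So it is finite dimensional. Since $k$ is the only simple comodule, the minimal injective resolution of $L_i$ is a bounded complex of finite sums of copies of $\KK_i$.

Over $\HH$ the object $L_1\t\cdots\t L_r$ is therefore isomorphic to a bounded complex of finite sums of copies of $N$. By the first paragraph its cohomology $\Ext^*(k,L_1\t\cdots\t L_r)$ is finite dimensional.

Let $S'\subset\Cotor(\HH)$ be the subalgebra generated by the images of all the chosen generators. It is noetherian. Let $\zeta$ be one of these images, and suppose that $\Ext^*(k,(k/\zeta)\t L)$ is finitely generated over $S'$. By (\ref{Koszul}) so is the quotient of $\Ext^*(k,L)$ by $\zeta$. Since $\Ext^*(k,L)$ is bounded below, it is finitely generated too. Removing the cones one at a time, we find that $\Ext^*(k,k)=\Cotor(\HH)$ is a finitely generated $S'$-module. \hfill$\square$

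\begin{cor}\label{cor:towers}
Let $\HH$ be a finite dimensional connected Hopf algebra. Suppose that it is spanned by Hopf subalgebras each of which is the last term of a chain
\[\KK_0\subset\KK_1\subset\cdots\subset\KK_n\ ,\qquad\dim\KK_{j+1}=p\dim\KK_j\ ,\]
of Hopf subalgebras, with $\KK_0$ commutative or cocommutative. Put $A=\HH^*$. Then $\Ext_A^*(k,k)$ is a finitely generated algebra, and $\Ext^*_A(k,M)$ is a finitely generated module over it for any finite dimensional $A$-module $M$.
\end{cor}

\Pf If $\KK_0$ is commutative, it satisfies (FG) by \cite{FS}. If it is cocommutative, its dual is a local commutative Hopf algebra. Over the algebraic closure of $k$ this dual is a truncated polynomial algebra, whose cohomology is finitely generated. So $\KK_0$ satisfies (FG) in this case too. By Proposition \ref{prop:index} and Theorem \ref{thm:main} each $\KK_j$ satisfies (FG). We conclude by Proposition \ref{prop:span}. \hfill$\square$

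\subsection{Examples}\label{examples}
(a) Let $\HH$ be the algebra of functions on a finite $p$-group. A chief series of the group gives a tower starting from $k$, and we recover Golod's theorem.
\\

\noindent (b) Let $\HH$ be finite dimensional and connected, and put $n=\dim\Prim\HH$. The primitive elements generate a restricted enveloping algebra of dimension $p^n$. So Corollary \ref{cor:towers} applies to any such $\HH$ of dimension $p^{n+1}$, whatever the Lie algebra $\Prim\HH$ is.
\\

\noindent (c) Let $\KK=T^c(V)$ be the cofree Hopf algebra of a finite dimensional $\Bi$-algebra $V$, cf.~\cite{LR}. Then $\Cotor(\KK)=k\oplus V$, so $\KK$ satisfies (FG). By Theorem \ref{thm:main} so does any bialgebra obtained from $\KK$ by finitely many $p$-extensions.

\section{Conclusion}\label{S:conclusion}
The following table compares the classical inductive step with the step proved here, for odd $p$.
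\[\begin{array}{c|c|c}
 &\hbox{classical case}&\hbox{Theorem \ref{thm:main}}\\
\hline
\HH&\hbox{commutative}&\hbox{any bialgebra}\\
\KK\subset\HH&\hbox{dual to a central extension}&\hbox{any $p$-extension}\\
\hbox{cochains}&E_\infty\hbox{-algebra}&\Bi\hbox{-algebra}\\
\hbox{operations}&\hbox{Steenrod operations}&p\hbox{th power in }\BB\\
\hbox{obstructions}&\hbox{in }H^*(F_0C)&\hbox{in }H^*(F_1C)
\end{array}\]

The proof depends on the gap between the weights $1$ and $p$ in the cohomology of $k[z]/(z^p)$. When several generators have to be added at once, this gap is partly filled by products of exterior classes. Our argument then gives no bound on the filtration of the obstructions. Such a bound, or a substitute for it, is what this method lacks in order to reach all finite dimensional connected Hopf algebras.

\end{document}
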